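\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\cW}{{\cal W}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\sy}[2]{\langle #1,#2\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Partial Breaking of N=2 Supergravity without Hypermultiplet
Moduli, and its Flat Limit}
\vskip .4in
{\bf ABSTRACT}
\end{center}
\begin{quotation}
\noindent
We find the local form of all single-hypermultiplet geometries on which an
abelian gauging breaks N=2 supergravity to N=1 in Minkowski space. Contrary to
a published no-go theorem, $SO(4,1)/SO(4)$ is not the only one. The universal
hypermultiplet with gauged $SO(1,1)\times U(1)$ has such a vacuum, with no
massless hyperscalar. Using this hidden sector, we obtain every rigid abelian
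theory with partial breaking by electric and magnetic Fayet-Iliopoulos terms
as the flat limit of an explicit supergravity. Each nondegenerate N=1 vacuum of
the rigid theory becomes an exact, isolated N=1 vacuum at large but finite
Planck mass.
\end{quotation}

\section*{Introduction}
Rigid N=2 supersymmetry can break spontaneously to N=1 because its current
algebra admits a constant term~\cite{HP}. Antoniadis, Partouche and Taylor
(APT) realized this mechanism with abelian vector multiplets and electric and
magnetic Fayet-Iliopoulos (F-I) terms~\cite{APT}. Ferrara, Girardello and
Porrati~\cite{FGP} then obtained the APT model as a flat limit of N=2
supergravity. Their hidden sector is that of ref.~\cite{FGP1}: one
hypermultiplet on $SO(4,1)/SO(4)$, with two gauged translations.

That construction has a weakness, pointed out in ref.~\cite{FGP} itself. The
potential depends on the hyperscalars only through an overall factor
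$(b^0)^{-2}$. At finite Planck mass there is a vacuum only for tuned
couplings, and $b^0$ is then a flat direction. For other couplings $b^0$ runs
away.

The extensions to several vector multiplets~\cite{ACDRT} and to
$U(N)$~\cite{DGN,IM} keep the same hidden sector. Louis, Smyth and
Triendl~\cite{LST1,LST2} derived general conditions for partial breaking and
solved them on c-map manifolds. Their Minkowski solutions need at least two
hypermultiplets, and the gauging responsible for the breaking always leaves
hyperscalar moduli~\cite{LST2,HL}. For a single hypermultiplet, Antoniadis,
Derendinger, Petropoulos and Siampos~\cite{ADPS} concluded that no alternative
exists: only $SO(4,1)/SO(4)$ with gauged translations would allow an N=1
Minkowski vacuum. Later work has adopted this conclusion~\cite{AAIS}.

We show here that alternatives do exist, and that they remove both the flat
direction and the runaway. There are three results.
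\begin{itemize}
\item[(a)] Two commuting isometries of a quaternionic four-manifold, with
independent prepotentials, define a holomorphic function $\tau$ on the space of
their orbits. Partial breaking in Minkowski space is possible exactly at the
critical points of $\tau$. The model of refs.~\cite{FGP,FGP1} is the case of
constant $\tau$. Isolated critical points were missed in ref.~\cite{ADPS}.
\item[(b)] An isolated critical point occurs in a one-parameter family of
complete manifolds, which contains $SU(2,1)/U(2)$. Two hyperscalars are eaten
and the other two are massive.
\item[(c)] Take any APT model, with any number of vector multiplets, and any of
its N=1 vacua. The model is the flat limit of a supergravity with one universal
hypermultiplet, in which the chosen vacuum is an exact N=1 Minkowski vacuum for
every $M_{Pl}$. In the same supergravity, every other N=1 vacuum without
massless chiral multiplets becomes an exact, isolated N=1 vacuum for large
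enough $M_{Pl}$.
\end{itemize}

Section 1 collects what we need of the rigid theory. Section 2 proves (a) and
(b), and Section 3 proves (c).

\section{Partially Broken Vacua of the Rigid Theory}
Consider $n$ abelian vector multiplets with scalars $z^i$ and prepotential
$\cF(z)$, on a domain where $\Im\cF_{ij}$ is positive definite. We write the
symplectic product as $\sy{(a,b)}{(a',b')}=a\cdot b'-b\cdot a'$ and set
\begin{equation}
v=(z^i,\cF_i),\qquad \cK=-i\sy{\bar v}{v},\qquad \cK_{i\bar\jmath}=2\,\Im\cF_{ij}.
\end{equation}
The magnetic and electric F-I terms form a triplet $\vec Q$ of constant real
symplectic vectors. With $\vec\sigma_{AB}=\epsilon_{BC}\vec\sigma_A{}^C$, the
gaugino shifts are~\cite{APT,FGP,ACDRT}
\begin{equation}
\delta\lambda^{\bar\jmath}_A\propto
\cK^{i\bar\jmath}\sy{\vec Q}{\partial_i v}\cdot\vec\sigma_{AB}\,\eta^B .
\end{equation}

Suppose that exactly one supersymmetry is unbroken at some point. We move this
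point to $z=0$, and we drop from $\cF$ its irrelevant constant and linear
terms. After an $SU(2)$ rotation, the unbroken supersymmetry requires
\begin{equation}
\sy{Q^3}{\partial_i v(0)}=0,\qquad \sy{Q}{\partial_i v(0)}=0,\qquad
Q\equiv Q^1+iQ^2 .
\end{equation}
A vector orthogonal to all $\partial_i v(0)$ has the form
$(m^i,\cF_{ij}(0)m^j)$. It is real only if $m=0$, so $Q^3=0$. The second
supersymmetry is broken, so $Q\neq0$ and
\begin{equation}
\Lambda^4\equiv-i\sy{\bar Q}{Q}=2\,\bar m^i\,\Im\cF_{ij}(0)\,m^j>0 .
\label{Lambda}
\end{equation}

The shift matrix is now diagonal at every $z$. Its entries are the gradients of
\begin{equation}
\cW=\sy{Q}{v},\qquad \widetilde\cW=\sy{\bar Q}{v}.
\end{equation}
Their norms in the metric $\cK_{i\bar\jmath}$ satisfy
\begin{equation}
|\partial\widetilde\cW|^2-|\partial\cW|^2=\Lambda^4 ,
\label{central}
\end{equation}
which is the constant term in the current algebra identified in
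ref.~\cite{FGP}. Up to a constant the potential is $|\partial\cW|^2$, and the
N=1 vacua are the critical points of $\cW$. We call a vacuum {\em
nondegenerate} if $\det\cW_{ij}\neq0$ there.

We shall also need the function
\begin{equation}
h=2\cF-z^i\cF_i,\qquad dh=-\sy{v}{dv}.
\label{h}
\end{equation}
Near the chosen vacuum $v=O(z)$, $\cW=O(z^2)$ and $h=O(z^3)$.

\section{N=2 Supergravity with One Hypermultiplet and Partial Breaking}
In this section $M_{Pl}=1$. We use the standard formulae of gauged N=2
supergravity~\cite{ABC}. The hyperscalar kinetic term is
$-\frac12 g_{uv}D_\mu b^uD^\mu b^v$, and $g$ has scalar curvature $-12$.

The quaternionic condition on $g$ can be stated as follows. Locally
$ds^2=|e^1|^2+|e^2|^2$ for two complex one-forms, and there is an $SU(2)$
connection $\omega^I$ whose curvature
$R^I=d\omega^I+\frac12\epsilon^{IJK}\omega^J\wedge\omega^K$ obeys
\begin{equation}
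R^+\equiv R^1+iR^2=-e^1\wedge e^2,\qquad
R^3=\frac i2\,(e^1\wedge\bar e^1+e^2\wedge\bar e^2).
\label{QK}
\end{equation}
The three forms $R^I$ determine the metric. On $SO(4,1)/SO(4)$, for example,
$\omega^I=db^I/b^0$, $e^1=(db^0-i\,db^3)/b^0$ and $e^2=(db^1+i\,db^2)/b^0$.

The prepotential of a Killing vector $k$ is the unique solution of
$\nabla\cP^I=-\iota_kR^I$. In an $SU(2)$ frame invariant under $k$, Cartan's
formula gives $\cP^I=\omega^I(k)$.

Let $k_1,k_2$ be commuting Killing vectors with
$\vec\cP_1\times\vec\cP_2\neq0$ at some point. We shall see that partial
breaking in Minkowski space always supplies such a pair. Calderbank and
Pedersen~\cite{CP} described these metrics in coordinates valid at generic
points. The points we need are not generic, so we solve eq.~(\ref{QK}) without
using those coordinates.

Choose the frame in which
\begin{equation}
\cP^3_1=\cP^3_2=0,\qquad \cP^1_1+i\cP^2_1=\frac1G,\qquad
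\cP^1_2+i\cP^2_2=\frac\tau G,
\label{frame}
\end{equation}
with $G>0$ and $\rho\equiv\Im\tau>0$. This frame is invariant under both
isometries, so $\cP^I_a=\omega^I(k_a)$ for $a=1,2$. In particular the $k_a$ are
linearly independent. The functions $G,\tau$ and the form $\omega^3$ descend to
the two-dimensional local orbit space. Moreover
\begin{equation}
\omega^1+i\omega^2=\frac\theta G,\qquad \theta=\theta^1+\tau\theta^2,
\end{equation}
where the $\theta^a$ are real invariant one-forms with
$\theta^a(k_b)=\delta^a_b$. The two-forms $d\theta^a$ also descend to the orbit
space.

Using $\theta^2=(\theta-\bar\theta)/(2i\rho)$, one finds
\begin{gather}
R^+=-\frac1G\left(\alpha\wedge\theta+\beta\wedge\bar\theta
-d\theta^1-\tau\,d\theta^2\right),\qquad
R^3=d\omega^3+\frac{i}{2G^2}\,\theta\wedge\bar\theta,\label{curv}\\
\beta\equiv\frac{d\tau}{2i\rho},\qquad
\alpha\equiv d\log G-i\omega^3-\beta .\nonumber
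\end{gather}
Eq.~(\ref{QK}) implies $R^+\wedge R^3=0$, $R^+\wedge R^+=0$ and
$R^+\wedge\bar R^+=2R^3\wedge R^3\neq0$. These give, in turn,
\begin{equation}
d\theta^a=0,\qquad \alpha\wedge\beta=0,\qquad
d\omega^3=\frac i2\,(\alpha\wedge\bar\alpha-\beta\wedge\bar\beta)\neq0 .
\label{three}
\end{equation}

By the first equation $\theta^a=d\phi_a$ and $k_a=\partial/\partial\phi_a$. By
the other two, $\alpha$ and $\beta$ span a complex line of one-forms which
differs from its conjugate. This is a complex structure on the orbit space.
There is thus a local coordinate $w=x+iy$ with $\alpha=\alpha_wdw$ and
$\beta=\beta_wdw$.

Since $\beta$ has no $d\bar w$ component, $\tau$ is a holomorphic function of
$w$. Since $\alpha+\beta$ has none, $\omega^3=i(\partial-\bar\partial)\log G$.
Setting $K_H=-2\log G$, we obtain $d\omega^3=i\partial\bar\partial K_H$ and
\begin{equation}
\beta_w=\frac{\tau'}{2i\rho},\qquad \alpha_w+\beta_w=-\partial_wK_H,\qquad
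2\,\partial_w\partial_{\bar w}K_H=|\alpha_w|^2-|\beta_w|^2 .
\label{ab}
\end{equation}
In the last equation the terms quadratic in $\partial_wG$ cancel, leaving
\begin{equation}
\partial_x\!\left(\rho^{-1}\partial_xG\right)
+\partial_y\!\left(\rho^{-1}\partial_yG\right)=0 .
\label{lin}
\end{equation}

One sign remains to be fixed. The forms $\alpha,\beta$ are contractions of
$R^+$ with vectors, so $dw$ is a linear combination of $e^1$ and $e^2$. The
plane $dw=0$ is therefore a complex line for the Hermitian structure whose
fundamental form is $R^3$. So is its $R^3$-orthogonal complement, the plane
$\theta=0$. On the latter $R^3=d\omega^3$ must be positive, which means
$|\alpha_w|>|\beta_w|$.

With $\mu=\beta_w/\alpha_w$, eq.~(\ref{curv}) now takes the form (\ref{QK}) for
\begin{equation}
e^1=\sqrt{1-|\mu|^2}\;\alpha,\qquad
e^2=\frac{\theta+\mu\bar\theta}{G\sqrt{1-|\mu|^2}} .
\label{viel}
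\end{equation}
The metric is
\begin{equation}
ds^2=2\,\partial_w\partial_{\bar w}K_H\,|dw|^2
+\frac{\rho\,|d\phi_1+\chi\,d\phi_2|^2}{G^2\,\Im\chi},\qquad
\chi\equiv\frac{\tau+\mu\bar\tau}{1+\mu}=\tau+\frac{\tau'}{\partial_wK_H}.
\label{metric}
\end{equation}

The steps can be reversed. {\em Any holomorphic $\tau(w)$ with $\rho>0$, and any
positive solution of eq.~(\ref{lin}) with $\partial_w\partial_{\bar w}K_H>0$,
give a quaternionic metric (\ref{metric}). Every quaternionic metric with two
commuting Killing vectors has this form near each point where their
prepotentials are independent.} Where $\tau'\neq0$ one may take $w=\tau$, and
eq.~(\ref{metric}) becomes the metric of ref.~\cite{CP}, with eigenfunction
$G/\sqrt\rho$. At a zero of $\tau'$ that choice is impossible, but the metric
is smooth.

We now couple $n$ abelian vector multiplets, with holomorphic symplectic section
$\Omega(z)$ and K\"ahler potential $K_V=-\log i\sy{\bar\Omega}{\Omega}$. We gauge
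$k_a$ with real charge vectors $\Theta^a$, subject to the locality condition
$\sy{\Theta^1}{\Theta^2}=0$. A constant symplectic rotation makes both charges
electric, so this is an ordinary gauging. Define
\begin{equation}
X^a=\sy{\Theta^a}{\Omega},\qquad k=X^ak_a,\qquad \vec\cP=X^a\vec\cP_a .
\end{equation}
With $D_i=\partial_i+\partial_iK_V$ and the symplectic vielbein ${\cal U}$, the
shifts and the potential are~\cite{ABC,ACDRT}
\begin{gather}
\delta\psi_{A\mu}\propto e^{K_V/2}\,\vec\cP\cdot\vec\sigma_{AB}\gamma_\mu\eta^B,\qquad
\delta\lambda_A^{\bar\jmath}\propto
e^{K_V/2}K_V^{i\bar\jmath}D_i\vec\cP\cdot\vec\sigma_{AB}\eta^B,\nonumber\\
\delta\zeta^\alpha\propto e^{K_V/2}\,{\cal U}^\alpha_A(k)\,\eta^A,\qquad
V=e^{K_V}\left(|D_i\vec\cP|^2+2g(k,\bar k)-3|\vec\cP|^2\right).
\label{shifts}
\end{gather}
Here and below $|D_i\,\cdot\,|^2$ includes the contraction with
$K_V^{i\bar\jmath}$. The supersymmetry Ward identity states that the squared
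shifts under either supersymmetry give the same $V$.

In the frame (\ref{frame}) the gravitino and gaugino shifts are diagonal. Let
$K=K_V+K_H$. Up to the factor $e^{K/2}$, their entries are $W,\widetilde W$ and
$D_iW,D_i\widetilde W$, where
\begin{equation}
W=X^1+\tau X^2=\theta(k),\qquad \widetilde W=X^1+\bar\tau X^2=\bar\theta(k).
\label{W}
\end{equation}
The two columns of ${\cal U}$ are proportional to $(e^1,e^2)$ and
$(-\bar e^2,\bar e^1)$, and $e^1(k)=\bar e^1(k)=0$. So the two supersymmetries
shift different hyperini, by $e^{K/2}$ times
\begin{equation}
N=\frac{W+\mu\widetilde W}{\sqrt{1-|\mu|^2}},\qquad
\widetilde N=\frac{\widetilde W+\bar\mu W}{\sqrt{1-|\mu|^2}} .
\end{equation}

The Ward identity tells us, independently of conventions, which of these goes
with $W$. In special geometry the imaginary part of the Hermitian matrix
$K_V^{i\bar\jmath}D_iX^a\overline{D_jX^b}-X^a\bar X^b$ is proportional to
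$\sy{\Theta^a}{\Theta^b}$~\cite{ABC,ACDRT}, and so vanishes here. Hence
\begin{equation}
|D_iW|^2-|D_i\widetilde W|^2=|W|^2-|\widetilde W|^2=|N|^2-|\widetilde N|^2 .
\end{equation}
The three differences enter the Ward identity with weights $1$, $-3$ and
$\pm2$. Thus $N$ goes with $W$, and
\begin{equation}
e^{-K}V=|D_iW|^2+2|N|^2-3|W|^2
=|D_i\widetilde W|^2+2|\widetilde N|^2-3|\widetilde W|^2 .
\label{ward}
\end{equation}

From eq.~(\ref{ab}) and $W-\widetilde W=2i\rho X^2$ we also get
\begin{equation}
D_wW\equiv\tau'X^2+W\,\partial_wK_H=-\alpha_w\,(W+\mu\widetilde W).
\label{DwW}
\end{equation}
It follows that $2|N|^2=K^{w\bar w}|D_wW|^2$. With no truncation, the N=2
potential is therefore
\begin{equation}
V=e^K\left(|D_iW|^2+K^{w\bar w}|D_wW|^2-3|W|^2\right),\qquad
W=X^1(z)+\tau(w)X^2(z).
\label{V}
\end{equation}
Every solution of $D_iW=D_wW=0$ is a vacuum that preserves the first
supersymmetry. It is Minkowski if $W=0$, and anti-de Sitter otherwise. The
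scalars $\phi_a$ are eaten by two vectors. A K\"ahler quotient by the two
isometries, with a superpotential built from $\cP^1\pm i\cP^2$, appears in the
low-energy theory of refs.~\cite{LST2,CLST}. Eq.~(\ref{V}) retains the heavy
scalars as well.

Consider now a Minkowski vacuum with exactly one supersymmetry. The gravitino
mass matrix has rank one: if it vanished, $V=0$ and the Ward identity would
make all shifts vanish. Reversing the sign of $k_2$ if necessary, we have $W=0$
and $\widetilde W\neq0$. By eq.~(\ref{DwW}), {\em the N=1 Minkowski vacua are
then exactly the solutions of}
\begin{equation}
\tau'(w)=0,\qquad W=\partial_iW=0,\qquad X^2\neq0 .
\label{crit}
\end{equation}
At such a point $\partial_i\partial_wW=0$. The chiral multiplet of $w$ is thus a
mass eigenstate, and its mass relative to that of the heavy gravitino is
\begin{equation}
\frac{m_w}{m_{3/2}}=\frac{|\partial_w^2W|}{K_{w\bar w}|\widetilde W|}
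=\frac{|\tau''|}{2\rho\,K_{w\bar w}} .
\label{ratio}
\end{equation}

Our assumptions on $k_1,k_2$ cost no generality. Take any abelian gauging of
hypermultiplet isometries with an N=1 Minkowski vacuum, and fix $z$ at its
vacuum value. The gravitino and hyperino shifts depend only on one complex
Killing vector $k$. Rank one means $\vec\cP\neq0$ and $\vec\cP\cdot\vec\cP=0$.
So $\Re k$ and $\Im k$ are commuting Killing vectors with nonzero orthogonal
prepotentials, and the argument above forces $\tau'=0$ for this pair.

Conversely, at a zero of $\tau'$ a real change of basis of the $k_a$ sets
$\tau=i$. The rest of eq.~(\ref{crit}) is then satisfied by the vector
multiplet of ref.~\cite{FGP1}, which has constant $X^a\propto(1,i)$, or by
those of the next section. This proves (a).

If $\tau$ is constant, $G$ is harmonic with nonzero gradient, and we may choose
$w$ so that $G=x$. For $\tau=i$ the metric is
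$(dx^2+dy^2+d\phi_1^2+d\phi_2^2)/x^2$. This is the model of
refs.~\cite{FGP,FGP1}, with $x=b^0$. In every other case the zeros of $\tau'$
are isolated, and eq.~(\ref{crit}) fixes $w$.

To see that isolated zeros occur on complete manifolds, take
\begin{equation}
\tau=i\cos w,\qquad G=\gamma+\sin x,\qquad 0<\gamma\le1,
\label{example}
\end{equation}
on the strip $-\arcsin\gamma<x<\pi/2$. Here $\rho=\cos x\cosh y$. Then
$\rho^{-1}\partial_xG=1/\cosh y$ does not depend on $x$, and eq.~(\ref{lin})
holds. With $H=1+\gamma\sin x>0$ one has
\begin{equation}
K_{w\bar w}=\frac{H}{2G^2},\qquad
\chi=-\gamma\sinh y+i\,\frac{H\cosh y}{\cos x},
\end{equation}
so that
\begin{equation}
ds^2=\frac1{G^2}\left[H\,(dx^2+dy^2+\cosh^2\!y\;d\phi_2^2)
+\frac{\cos^2x}{H}\,(d\phi_1-\gamma\sinh y\;d\phi_2)^2\right].
\label{family}
\end{equation}
If $\phi_1$ has period $2\pi(1+\gamma)$, its circle closes smoothly at
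$x=\pi/2$. The manifold is then a disc bundle over the hyperbolic plane with
coordinates $(y,\phi_2)$. The surfaces of constant $x$ are homogeneous, and
$G=0$ is at infinite distance, so the metric is complete. These metrics are not
new. Away from $w=0$ they are among the three-pole solutions of
refs.~\cite{CP,BCGP}.

The function $\tau'=-i\sin w$ has exactly one zero in the strip, at $w=0$,
where $\tau=i$. Eq.~(\ref{ratio}) gives
\begin{equation}
m_w=\gamma^2\,m_{3/2}.
\label{mw}
\end{equation}

For $\gamma=1$ the manifold is $SU(2,1)/U(2)$. To see this, take the metric
$2\partial\bar\partial K_U$ with $K_U=-\log(S+\bar S-C\bar C)$, and put
\begin{equation}
S=e^{\phi_2}\,\frac{1+i\sinh y}{\cosh y},\qquad
C^2=S\,e^{i\phi_1}\,\frac{1-\sin x}{\cosh y}.
\end{equation}
Define $r$ by $\tanh^2r=C\bar C/(S+\bar S)=(1-\sin x)/2$. Both metrics then
become
\begin{equation}
2\,dr^2+\tfrac12\cosh^2\!r\,(dy^2+\cosh^2\!y\;d\phi_2^2)
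+\tfrac12\sinh^2\!r\cosh^2\!r\,(d\phi_1-\sinh y\;d\phi_2)^2 .
\end{equation}
The gauged isometries are the phase rotation of $C$ and the dilatation
$(S,C)\to(e^{s}S,e^{s/2}C)$. The vacuum is the gauge orbit of $S=C=1$. This
proves (b).

Since this example contradicts ref.~\cite{ADPS}, we verify it in a second way,
which does not use the general solution. At $w=0$ the metric of
$SU(2,1)/U(2)$ is $dx^2+dy^2+d\phi_1^2+d\phi_2^2$. Its K\"ahler form is
proportional to $dx\wedge d\phi_1+dy\wedge d\phi_2$, and the quaternionic
two-forms have the opposite duality. The prepotential of $k_a$ is proportional
to the quaternionic part of $dk_a^\flat$, where $k_a^\flat=g(k_a,\cdot)$. At
$w=0$ one finds
\begin{align}
dk_1^\flat&=-(dx\wedge d\phi_1-dy\wedge d\phi_2)
-2\,(dx\wedge d\phi_1+dy\wedge d\phi_2),\nonumber\\
dk_2^\flat&=-(dx\wedge d\phi_2+dy\wedge d\phi_1).
\end{align}
On $SO(4,1)/SO(4)$, with $b^0=1+x$, one has instead
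$dk_a^\flat=-2\,dx\wedge d\phi_a$ at $x=0$. The quaternionic parts are the same.
The two models thus have the same vielbein, Killing vectors and prepotentials
at this point. For equal vector multiplets and charges, all the shifts
(\ref{shifts}) coincide there. The N=1 Minkowski vacuum of ref.~\cite{FGP1} is
therefore also a vacuum of the universal hypermultiplet.

\section{A Supergravity without Hidden Moduli and its Flat Limit}
We now attach the universal hypermultiplet, gauged as above, to the rigid theory
of Section 1. We restore the Planck mass $M\equiv M_{Pl}$, keeping $K$ and $w$
dimensionless.

It is known that the charges can be adapted to any one point of a given special
manifold~\cite{LST1}. We need instead a family of special manifolds with a
prescribed limit. As in refs.~\cite{FGP,ACDRT}, the graviphoton charges will
cancel the mutual non-locality (\ref{Lambda}) of the F-I terms.

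Enlarge the symplectic space by one plane, for the graviphoton. Let
$u=(1,-i/2)$ in that plane, so that $\sy{\bar u}{u}=-i$. By eq.~(\ref{Lambda})
the vector $t=u+Q/\Lambda^2$ obeys $\sy{\bar t}{t}=0$. We choose
\begin{equation}
\Theta^1+i\Theta^2=\frac{\Lambda^2}{M^2}\,t,\qquad
\Omega=B\,u+\frac vM-\frac{ih}{M^2}\,\bar t,\qquad
B\equiv1-\frac{i\widetilde\cW}{\Lambda^2M}.
\label{model}
\end{equation}
The charges are mutually local, and
\begin{equation}
\sy{t}{\Omega}=\frac{\cW}{\Lambda^2M},\qquad
\sy{\bar t}{\Omega}=-iB+\frac{\widetilde\cW}{\Lambda^2M}=-i .
\label{periods}
\end{equation}
The second relation and eq.~(\ref{h}) give the constraint of special geometry,
\begin{equation}
\sy{\Omega}{d\Omega}=\frac{\sy{v}{dv}+dh}{M^2}=0 .
\end{equation}

The K\"ahler potential follows from
\begin{equation}
e^{-K_V}=|B|^2-\frac{\cK}{M^2}-\frac{2\,\Re(\bar h\,\cW)}{\Lambda^2M^3}.
\label{KV}
\end{equation}
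Thus $K_V=-\log|B|^2+\cK/M^2$, up to terms that are $O(M^{-3})$ at fixed $z$ and
$O(|z|^3)$ at fixed $M$. The first term is a K\"ahler transformation. So $\Omega$
defines a special K\"ahler manifold with positive metric near $z=0$ for every
$M$, and on any given compact part of the rigid domain for large $M$.

By eq.~(\ref{periods}), $X^1+iX^2=\cW/M^3$ and $X^1-iX^2=-i\Lambda^2/M^2$. We
insert these and $\tau=i\cos w$ into eq.~(\ref{W}), and multiply by $M^3$ to
restore dimensions. The exact result is
\begin{align}
W&=\cW(z)\cos^2\frac w2-i\Lambda^2M\sin^2\frac w2,\nonumber\\
\widetilde W&=\cW(z)\sin^2\frac{\bar w}2-i\Lambda^2M\cos^2\frac{\bar w}2,
\label{exact}\\
K&=K_V-2\log(1+\sin x).\nonumber
\end{align}

Eq.~(\ref{crit}) now shows that {\em for every $M$ the N=1 Minkowski vacua are
the points $w=0$, $\cW=\partial_i\cW=0$} of the special manifold. The chosen
vacuum $z=0$ is one of them. There $K=0$, $M^2K_{i\bar\jmath}=\cK_{i\bar\jmath}$
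and $\partial_i\partial_jW=\cW_{ij}$, so the $n$ chiral multiplets $z^i$ have
exactly their rigid masses. The rest of the spectrum consists of the N=1
graviton multiplet, $n-1$ massless vector multiplets, a massive spin-3/2
multiplet and the chiral multiplet of $w$, with
\begin{equation}
m_w=m_{3/2}=\frac{\Lambda^2}{M}.
\end{equation}
If $z=0$ is nondegenerate, no massless scalar remains.

We next take $M\to\infty$ at fixed $\Lambda$. From eq.~(\ref{KV}),
$\partial_iK_V=i\,\partial_i\widetilde\cW/(\Lambda^2M)+O(M^{-2})$. Hence,
uniformly on compact sets,
\begin{align}
D_iW&=\cos^2\frac w2\;\partial_i\cW+\sin^2\frac w2\;\partial_i\widetilde\cW
+O(M^{-1}),\label{Fi}\\
D_i\widetilde W&=\sin^2\frac{\bar w}2\;\partial_i\cW
+\cos^2\frac{\bar w}2\;\partial_i\widetilde\cW+O(M^{-1}).
\end{align}
In the flat limit the canonically normalized hyperscalars are held fixed, so
that $w=O(M^{-1})$. The gaugino shifts then tend to $\partial_i\cW$ and
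$\partial_i\widetilde\cW$, which are those of Section 1.

The hidden shifts tend to constants. Indeed $W/M$ and $N/M$ go to zero, while
$\widetilde W/M$ and $\widetilde N/M$ go to $-i\Lambda^2$. The Ward identity
(\ref{ward}) becomes
\begin{equation}
V=|\partial\cW|^2=|\partial\widetilde\cW|^2+2\Lambda^4-3\Lambda^4 .
\end{equation}
This is the APT potential, together with the constant term (\ref{central}).

The remaining couplings have the right limit too. Eqs.~(\ref{model}) and
(\ref{KV}) give
\begin{equation}
M^2K_{i\bar\jmath}\to\cK_{i\bar\jmath},\quad \Omega\to u,\quad
MD_i\Omega\to\partial_iv,\quad
M^2\sy{\partial_i\Omega}{\partial_j\partial_k\Omega}=\cF_{ijk}.
\end{equation}
The first relation gives the scalar and gaugino kinetic terms. The last gives
the tensor that governs the Pauli and Yukawa couplings. The gauge kinetic
matrix is determined by the span of $\Omega$ and $\overline{D_i\Omega}$. It
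therefore splits into a constant entry for the graviphoton and the block
$\bar\cF_{ij}$. The charges $\Theta^a$ and the vector masses vanish in the
limit, so the duality rotation that made the charges electric can be undone.
What remains is the APT model, with the gravitational multiplet and the
hypermultiplet decoupled.

Finally, let $z_*$ be any other nondegenerate vacuum of the rigid theory. To
lift it we must solve $D_iW=0$ together with $D_wW=0$, where
\begin{align}
\frac{D_wW}M={}&-i\Lambda^2\left(\frac{\sin w}2
-\frac{\cos x}{1+\sin x}\,\sin^2\frac w2\right)\nonumber\\
&-\frac{\cW}M\left(\frac{\sin w}2+\frac{\cos x}{1+\sin x}\,\cos^2\frac w2\right).
\label{Fw}
\end{align}
The functions (\ref{Fi}) and (\ref{Fw}) are real analytic in $z$, $w$ and
$1/M$. At $1/M=0$ they vanish at $(z_*,0)$, and their linearization there is
\begin{equation}
(\delta z,\delta w)\longmapsto
\left(\cW_{ij}(z_*)\,\delta z^j,\;-\tfrac i2\Lambda^2\,\delta w\right).
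\end{equation}
This map is invertible. By the implicit function theorem, for all large $M$
there is a unique exact solution near $(z_*,0)$. Expanding it,
\begin{gather}
z=z_*+O(M^{-1}),\qquad w=\frac{2i\,\cW(z_*)}{\Lambda^2M}+O(M^{-2}),\nonumber\\
V=-\frac{3|\cW(z_*)|^2}{M^2}+O(M^{-3}).
\end{gather}
The first supersymmetry is unbroken. The second is broken, because
$\widetilde N/M\to-i\Lambda^2$. Thus {\em for $M$ large enough, any finite set
of nondegenerate rigid vacua lifts to exact, isolated N=1 vacua of one and the
same supergravity.} This completes the proof of (c).

We close with five remarks.
\begin{enumerate}
\item
The no-go argument of ref.~\cite{ADPS} uses $\Re\tau$ and $\Im\tau$ as
coordinates near the vacuum, following ref.~\cite{CP}. Where $\tau'\neq0$ its
conclusion agrees with eq.~(\ref{crit}), and its authors noticed the exception
that corresponds to constant $\tau$. It does not cover isolated zeros of
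$\tau'$, where those coordinates are branched. A weaker uniqueness statement
survives. With one hypermultiplet and two gauged isometries, only
$SO(4,1)/SO(4)$ with translations has N=1 Minkowski vacua along which $w$ is a
modulus.
\item
The old hidden sector cannot give result (c). For $\tau=i$ and $G=x$, the
section (\ref{model}) yields $W=\cW$ and $D_wW=-\cW/x$. A supersymmetric vacuum
then needs $\cW=0$, so the rigid vacua with $\cW(z_*)\neq0$ have no
supersymmetric lift.
\item
The runaway of ref.~\cite{FGP} does not return when the couplings are slightly
detuned. Fix $M$, and let $z=0$ be nondegenerate. The linearization of
$D_iW=D_wW=0$ at $z=w=0$ is invertible. Hence the N=1 vacuum survives every
sufficiently small change of the special geometry and of the mutually local
charges. Tuning is needed only to keep the cosmological constant exactly zero.
That anti-de Sitter vacua are less constrained than Minkowski ones was observed
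in ref.~\cite{ADPS}.
\item
Every manifold of the family (\ref{family}) can serve as the hidden sector. One
replaces $1+\sin x$ by $\gamma+\sin x$ in this section, and multiplies the
charges by $\gamma$. By eq.~(\ref{mw}), the ratio $m_w/m_{3/2}$ can then take
any value in $(0,1]$.
\item
Our results concern classical two-derivative supergravity, with abelian gaugings
that act on the hypermultiplet only. The gauged dilatation of $SU(2,1)/U(2)$
lies outside the Heisenberg algebra used in refs.~\cite{LST1,LST2}. In type II
compactifications it would rescale the string coupling, and we make no claim
that the model has a string origin.
\end{enumerate}

\end{document}
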